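# Halfspace depth regions without assumptions: the sharp rate $n^{-1/d}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy and Laketa proved that the sample central regions of the angular halfspace depth on $\mathbb S^{d-1}$ are consistent in Hausdorff distance if the population depth is strictly monotone. We determine the rate of convergence with no assumption on the distribution. The error is $O_{\mathsf P}(n^{-1/d})$, uniformly over all levels outside a set of arbitrarily small measure. This rate is minimax optimal, and it cannot be improved even for a fixed distribution. The same conclusions hold for Tukey depth regions in $\mathbb R^m$, with rate $n^{-1/(m+1)}$.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $m=d-1$. Let $S$ be the unit sphere of $\mathbb R^d$, with uniform probability measure $\sigma$. Lebesgue measure is denoted by $\lambda$. For $u\ne0$ put $H_u=\{x\in S:\langle x,u\rangle\ge0\}$. The angular halfspace depth [S, LS] of a probability measure $P$ on $S$ and its central regions are
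$$D(x;P)=\inf\{P(H_u):x\in H_u\},\qquad D_\alpha(P)=\{x\in S:D(x;P)\ge\alpha\}.$$
The maximal depth is $\alpha^*$, and $\mathfrak M(P)=D_{\alpha^*}(P)$ is the median set.

Call a subset of $S$ *convex* if it is the intersection of $S$ with a closed convex cone; the empty set is allowed. By [NL, Theorems 3 and 4], $D(\cdot;P)$ is upper semicontinuous and each $D_\alpha(P)$ is an intersection of open hemispheres. Hence the central regions are convex.

Let $\delta_H$ be the Hausdorff distance induced by the Euclidean norm. With $\delta_H(\emptyset,\emptyset)=0$ and $\delta_H(\emptyset,K)=2$ for $K\neq\emptyset$, it is a metric on closed subsets of $S$. Put
$$\operatorname{err}_\alpha(P,Q)=\delta_H\big(D_\alpha(P),D_\alpha(Q)\big),\qquad \Delta(P,Q)=\sup_{x\in S}|D(x;P)-D(x;Q)|.$$
We write $\|f\|_p=(\int_0^1|f(\alpha)|^p\,d\alpha)^{1/p}$. The empirical measure of $n$ independent observations from $P$ is $P_n$.

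### 1.2 Previous results

The depth is *strictly monotone at $\alpha$* if
$$D_\alpha(P)=\operatorname{cl}\{x:D(x;P)>\alpha\}.\tag{SM}$$
The large sample theorem of Nagy and Laketa [NL, Theorem 13] states that, almost surely:

1. $\Delta(P,P_n)\to0$.
2. If (SM) holds at every level strictly between the minimal and maximal depth, then $\operatorname{err}_\alpha(P,P_n)\to0$ uniformly on closed intervals of such levels.
3. If $P$ gives zero mass to every hyperplane through the origin and has a unique median, then $\delta_H(\mathfrak M(P_n),\mathfrak M(P))\to0$.

No rate is given, and I know of no later improvement of this theorem for the regions.

More is known for Tukey depth in Euclidean space. Consistency under strict monotonicity is treated in [Dy, LN]. Brunel [B] proved the Hausdorff rate $n^{-1/2}$ when the region has interior points and the distribution functions of all projections are continuous and increase at least linearly near the relevant quantiles. Ilienko, Molchanov and Turin [IMT] proved strong laws and a law of the iterated logarithm in Hausdorff distance, also under regularity assumptions.

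For general distributions, the results of [IMT] are inclusions of the type
$$D_{\alpha+\Delta}(P)\subseteq D_\alpha(Q)\subseteq D_{\alpha-\Delta}(P),\qquad\Delta=\Delta(P,Q).\tag{1}$$
These do not directly give a Hausdorff rate. Even in the plane, a bounded nested family of convex sets can have infinite length in the Hausdorff metric [BDLM].

### 1.3 New results

**Theorem 1 (stability).** For every $P$ there is a probability measure $\mu_P$ on $[0,1]$ such that, for every $Q$ and with $\Delta=\Delta(P,Q)$,
$$\operatorname{err}_\alpha(P,Q)\le9\,\mu_P([\alpha-\Delta,\alpha+\Delta])^{2/d}\qquad(0\le\alpha\le1),\tag{2}$$
$$\|\operatorname{err}_\cdot(P,Q)\|_p\le9\,\Delta^{2/\max(d,2p)}\qquad(0<p<\infty).\tag{3}$$
The atoms of $\mu_P$ are exactly the levels at which (SM) fails.

**Theorem 2 (sample regions).** There is an absolute constant $C$ such that the following hold for every $d$ and every $P$.

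**(a)** For each $\eta\in(0,1)$ there is a set $E\subseteq[0,1]$, depending only on $P$ and $\eta$, with $\lambda(E)\le\eta$ and the following property. For all $n,t\ge1$, with probability at least $1-e^{-t}$,
$$\sup_{\alpha\in[0,1]\setminus E}\operatorname{err}_\alpha(P,P_n)\le C\Big(\frac{t}{\eta^2n}\Big)^{1/d}.$$
At almost every level, the error is $O_{\mathsf P}(n^{-1/d})$ and almost surely $O((\log\log n/n)^{1/d})$.

**(b)** For $0<p<\infty$, we have $\mathsf E\,\|\operatorname{err}_\cdot(P,P_n)\|_p\le Cn^{-1/\max(d,2p)}$.

**(c)** The set $J$ of levels where (SM) fails is countable. Almost surely, the error tends to zero uniformly on every compact subset of $[0,1]\setminus J$. If $\alpha\in J\cap(0,1)$ and $D_\alpha(P)$ has interior points, the error at $\alpha$ does not tend to zero in probability.

**(d)** If the median of $P$ is unique, then $\delta_H(\mathfrak M(P_n),\mathfrak M(P))\to0$ almost surely.

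An *estimator* is a family of closed sets $\widehat D_\alpha\subseteq S$, jointly measurable in the sample and in $\alpha\in[0,1]$.

**Theorem 3 (optimality).**

**(a)** There is $c=c(d)>0$ with the following property. For all $n\ge4$, all $\eta\in[n^{-1/2},1/2]$ and every estimator, there is a $P$ under which, with probability at least $1/6$,
$$\lambda\big\{\alpha:\delta_H(\widehat D_\alpha,D_\alpha(P))\ge c(\eta^2n)^{-1/d}\big\}\ge c\eta.$$
Consequently, for $0<p<\infty$ and with constants depending on $d$ and $p$,
$$\inf_{\widehat D}\sup_P\mathsf E\,\|\delta_H(\widehat D_\cdot,D_\cdot(P))\|_p\asymp n^{-1/\max(d,2p)}.\tag{4}$$

**(b)** For every positive sequence $\rho_n\to0$ there is a single $P$ such that, for almost every $\alpha\in[\frac1{8m},\frac1{4m}]$ and every $R>0$,
$$\limsup_{n\to\infty}\mathsf P\big(\operatorname{err}_\alpha(P,P_n)\ge R\rho_nn^{-1/d}\big)\ge\tfrac12.$$

Thus Theorem 2(a) is sharp in both $n$ and $\eta$.

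**Corollary 4 (Tukey depth).** Let $T_\alpha(\nu)$ be the Tukey depth regions of an arbitrary probability measure $\nu$ on $\mathbb R^m$. For almost every $\alpha$ between $0$ and the maximal depth,
$$\delta_H(T_\alpha(\nu_n),T_\alpha(\nu))=O_{\mathsf P}(n^{-1/(m+1)}).$$
This statement fails for every sequence of smaller order. For distributions and estimators in the unit ball, the minimax risk for the loss $\int_0^1\delta_H(\widehat T_\alpha,T_\alpha(\nu))\,d\alpha$ has exact order $n^{-1/(m+1)}$.

For example, the rate is $n^{-1/3}$ on the ordinary sphere and for bivariate Tukey regions. A sufficiently smooth density restores the parametric rate at almost every level, as the following spherical counterpart of Brunel's result shows.

**Proposition 5.** If $P$ has a $C^{d-1}$ density, there is a compact null set $Z$ such that $\sup_{\alpha\in A}\operatorname{err}_\alpha(P,P_n)=O_{\mathsf P}(n^{-1/2})$ for every compact $A\subset(0,\alpha^*)\setminus Z$.

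The main contributions are the assumption-free rates and the matching lower bounds. Parts (c) and (d) of Theorem 2 are elementary complements. They contain statements 2 and 3 above and remove the hyperplane condition from the latter. No rate is claimed for the median.

## 2. Proof of Theorem 1

We compare convex sets through their parallel bodies, a classical device in convex approximation [Du]. For closed $K\subseteq S$, let $K^+$ be the set of points at angular distance at most $\pi/4$ from $K$, with $\emptyset^+=\emptyset$.

**Lemma 6.** For convex $K,L\subseteq S$,
$$\big(\delta_H(K,L)/4\big)^{d/2}\le d\,\sigma(K^+\triangle L^+).$$

*Proof.* Let $r=\delta_H(K,L)>0$. By symmetry, assume that some $x\in L$ has distance $r$ from $K$, where the distance from the empty set is $2$. Write $K=S\cap\Gamma$ with $\Gamma$ a closed convex cone containing $0$.

Let $q$ be the point of $\Gamma$ nearest to $x$. Write $x-q=(\sin h)u$ with $u\in S$ and $0<h\le\pi/2$. Then $\langle u,q\rangle=0$, and $\langle u,z\rangle\le0$ for all $z\in\Gamma$. The angle between $x$ and $u$ is $\pi/2-h$.

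If $q\neq0$, then $q/|q|\in K$ makes angle $h$ with $x$, so $r\le h$. If $q=0$, then $h=\pi/2$ and $r\le2$. In both cases $r/4\le h/\pi$.

Let $\Lambda$ be the intersection of the open caps of radius $\pi/4$ centred at $x$ and $u$. Every point of $K$ makes angle at least $\pi/2$ with $u$, so $\Lambda\subseteq L^+\setminus K^+$.

Take a plane through $0$, $x$ and $u$, with polar coordinates in which $x$ and $u$ have angles $\pm(\pi/4-h/2)$. Let $(R,\Theta)$ be the projection to this plane of a uniform point $w\in S$. Then $R$ and $\Theta$ are independent, $\Theta$ is uniform on $(-\pi,\pi]$, and
$$\mathsf P(R^2>1-s)=s^{d/2-1}\qquad(0<s\le1).$$
If $t=h-2|\Theta|>0$, then $w\in\Lambda$ exactly when $R\cos(\pi/4-t/2)>1/\sqrt2$. This is equivalent to $R^2>1/(1+\sin t)$. Therefore
$$\sigma(\Lambda)\ge\frac1{2\pi}\int_0^h\Big(\frac{\sin t}{1+\sin t}\Big)^{d/2-1}dt\ge\frac1{2\pi}\int_0^h\Big(\frac t\pi\Big)^{d/2-1}dt=\frac1d\Big(\frac h\pi\Big)^{d/2}.\qquad\square$$

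Now define
$$M_P(w)=\max\{D(x;P):x\in\{w\}^+\}.$$
The maximum is attained by upper semicontinuity, so $\{M_P\ge\alpha\}=D_\alpha(P)^+$. Let $\mu_P$ be the distribution of $M_P$ under $\sigma$. Lemma 6 gives
$$\big(\operatorname{err}_\alpha(P,Q)/4\big)^{d/2}\le d\,\sigma\{\min(M_P,M_Q)<\alpha\le\max(M_P,M_Q)\}.\tag{5}$$
Since $|M_P-M_Q|\le\Delta$, the set on the right lies in $\{|M_P-\alpha|\le\Delta\}$. As $4d^{2/d}\le9$, this proves (2).

Integrating (5) over $\alpha$ gives
$$\int_0^1\big(\operatorname{err}_\alpha(P,Q)/4\big)^{d/2}d\alpha\le d\int_S|M_P-M_Q|\,d\sigma\le d\Delta.$$
For $p\le d/2$, inequality (3) follows from monotonicity of $\|\cdot\|_p$ in $p$. For $p\ge d/2$, it follows from $(\operatorname{err}_\alpha/4)^p\le(\operatorname{err}_\alpha/4)^{d/2}$.

It remains to identify the atoms. The set $K=\operatorname{cl}\{D(\cdot;P)>\alpha\}$ is convex, being the closure of a nested union of convex sets. Also $K\subseteq D_\alpha(P)$ and
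$$D_\alpha(P)^+\setminus K^+\subseteq\{M_P=\alpha\}.$$
If (SM) fails, Lemma 6 therefore gives $\mu_P(\{\alpha\})>0$.

If (SM) holds, then $\{M_P=\alpha\}$ lies in the set $Y$ of points at angular distance exactly $\pi/4$ from $K$. Each point of $Y$ is on the boundary of an open cap of radius $\pi/4$ disjoint from $Y$. Thus $Y$ has no Lebesgue density points, and $\sigma(Y)=0$. $\square$

## 3. Sample regions

Put $\Delta_n=\sup_u|P_n(H_u)-P(H_u)|$, so that $\Delta(P,P_n)\le\Delta_n$. Hemispheres have VC dimension $d$. The VC and bounded difference inequalities [DL, Chapters 2–4] give, with an absolute constant $C_0$,
$$\mathsf E\Delta_n\le C_0\sqrt{d/n},\qquad\mathsf P\big(\Delta_n>C_0\sqrt{dt/n}\big)\le e^{-t}\quad(t\ge1).\tag{6}$$
The law of the iterated logarithm for VC classes [AT] gives $\Delta_n=O(\sqrt{\log\log n/n})$ almost surely.

We also use the following observation, for $u\in S$:
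$$x\in D_\alpha(P),\quad Q(H_u)<\alpha\quad\Longrightarrow\quad\operatorname{err}_\alpha(P,Q)\ge\langle x,u\rangle.\tag{7}$$
It holds because $D_\alpha(Q)$ is disjoint from $H_u$.

**Proof of Theorem 2.**

(a) By the Hardy–Littlewood weak type inequality, there is a set $E$ with $\lambda(E)\le\eta$ outside which
$$\mu_P([\alpha-s,\alpha+s])\le6s/\eta\qquad\text{for all }s\ge0.$$
For such $\alpha$, (2) gives $\operatorname{err}_\alpha(P,P_n)\le9(6\Delta_n/\eta)^{2/d}$. Apply (6) and the law of the iterated logarithm. The constant is absolute because $d^{1/d}$ is bounded. Since $\eta$ is arbitrary, the almost everywhere statements follow.

(b) Combine (3), Jensen's inequality and (6).

(c) The set $J$ of atoms of $\mu_P$ is countable. If a compact set $A$ contains no atom, compactness gives $\sup_{\alpha\in A}\mu_P([\alpha-s,\alpha+s])\to0$ as $s\to0$. Now use (2).

For the converse, $D_\alpha(P)$ is the closure of its interior. Since (SM) fails, it has an interior point $x$ of depth exactly $\alpha$. Choose $u_n\in S$ with $x\in H_{u_n}$ and $\alpha\le P(H_{u_n})\le\alpha+1/n$. For a fixed small $s>0$, the points $x_n=(x+su_n)/|x+su_n|$ lie in $D_\alpha(P)$ and satisfy $\langle x_n,u_n\rangle\ge s/2$. By the central limit theorem, $\mathsf P(P_n(H_{u_n})<\alpha)\to1/2$. On this event the error is at least $s/2$, by (7).

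(d) We have $\emptyset\ne\mathfrak M(P_n)\subseteq D_{\alpha^*-2\Delta_n}(P)$. As $s\downarrow0$, the compact sets $D_{\alpha^*-s}(P)$ decrease to the singleton $\mathfrak M(P)$, and so converge to it in $\delta_H$. $\square$

**Proof of Proposition 5.** Let $f$ be the density and $g(u)=P(H_u)$ for $u\in S$. Locally choose rotations $O_u$ depending smoothly on $u$, with $O_ue_d=u$. Then $g(u)=\int_{H_{e_d}}f(O_uw)\,d\sigma(w)$, so $g\in C^{d-1}$. By Sard's theorem, its critical values form a compact null set $Z$.

Choose $t_0,b>0$ such that $\max A+t_0<\alpha^*$, and $|\nabla g(u)|\ge b$ whenever $\operatorname{dist}(g(u),A)\le t_0$. Let $z$ be a median. If $g(u)<\alpha^*$, then $\langle z,u\rangle<0$. By compactness, there is $r>0$ with $\langle z,u\rangle\le-r$ whenever $g(u)\le\max A+t_0$.

Let $\alpha\in A$, $0<t<\min(t_0,br/2)$ and $x\in D_{\alpha-t}(P)$. If $g(u)<\alpha+t$, steepest descent from $u$ gives a point $u'$ with $g(u')<\alpha-t$ and $|u-u'|\le2t/b$. Then $\langle x,u'\rangle<0$, so $\langle x,u\rangle<2t/b$.

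Hence $x+\frac{2t}{br}z$ has negative inner product with every such $u$, and its normalization lies in $D_{\alpha+t}(P)$. It follows that
$$\delta_H(D_{\alpha-t}(P),D_{\alpha+t}(P))\le4t/(br).$$
Conclude by (1) and (6). $\square$

## 4. Lower bounds

We place mass on $m$ arcs, so that the mass of a hemisphere is a sum of $m$ functions of one variable. We then round each arc to about $N$ atoms. This produces about $N^m$ jumps of the regions, each of size about $N^{-2m/d}$. The scaling is suggested by the convex hull of the lattice points in a ball [BL]; random grids avoid the arithmetic.

### 4.1 The family of distributions

Let $\mathcal F$ be the set of tuples $F=(F_1,\dots,F_m)$ of distribution functions of probability measures on $[1,2]$. With the maximum of the Lévy distances, it is a compact metric space. Put
$$G_F(y)=\sum_{i=1}^mF_i(y_i),\qquad I=[\tfrac14,\tfrac12],\qquad\mathbf1=(1,\dots,1).$$
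Let $\iota(z)=(z,1)/|(z,1)|$ for $z\in\mathbb R^m$. Let $Q_F$ be the law of $\iota(e_i/\xi)$, where $i$ is uniform on $\{1,\dots,m\}$ and, given $i$, the variable $\xi$ has distribution function $F_i$. For $0<\eta\le1/2$ define
$$P_{F,\eta}=\tfrac12\delta_{e_d}+(\tfrac12-\eta)\delta_{-e_d}+\eta Q_F.$$

Call $\beta\in I$ **$(\varepsilon,h)$-unstable for $F$** if there are a probability vector $v\in\mathbb R^m$, a point $b\in(0,2)^m$ and a number $s<\langle v,b\rangle-h$ such that
$$\inf\{G_F(y):y\in\mathbb R^m,\ \langle v,y\rangle\ge s\}>\beta,\qquad G_F(b)<\beta+\varepsilon.\tag{8}$$
This property is preserved when $\varepsilon$ increases or $h>0$ decreases.

It is also an **open** condition on $(F,\beta)$. Indeed, if $\widetilde F$ is at distance less than $\tau$ from $F$, then
$$G_F(y-\tau\mathbf1)-m\tau\le G_{\widetilde F}(y)\le G_F(y+\tau\mathbf1)+m\tau.$$
For small $\tau$, the triple $(v,b-\tau\mathbf1,s+\tau)$ therefore works for $\widetilde F$ and all levels near $\beta$.

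**Lemma 7.** Let $\beta$ be $(\varepsilon,h)$-unstable for $F$. Put $P=P_{F,\eta}$ and $\alpha=\frac12-\eta+\eta\beta/m$. Then there are $x,u\in S$ with $e_d\notin H_u$ and
$$\alpha<D(x;P)\le P(H_u)<\alpha+\frac{\eta\varepsilon}m,\qquad\langle x,u\rangle>\frac h{5\sqrt m}.$$

*Proof.* A hemisphere containing $e_d$ has mass at least $1/2>\alpha$. Every other hemisphere is $H_{(y,-1)}$ for some $y\in\mathbb R^m$. It contains $-e_d$, and it contains $\iota(e_i/\xi)$ exactly when $\xi\le y_i$. Hence
$$P(H_{(y,-1)})=\tfrac12-\eta+\eta G_F(y)/m.$$
Let $x$ and $u$ be the normalizations of $(v,s)$ and $(b,-1)$. Then $x\in H_{(y,-1)}$ exactly when $\langle v,y\rangle\ge s$, so (8) gives the first chain of inequalities.

Since $G_F(s\mathbf1)>0$, we have $1\le s<2$. Thus $|(v,s)|\le\sqrt5$ and $|(b,-1)|\le\sqrt{5m}$, which gives the last inequality. $\square$

### 4.2 Random rounding creates unstable levels

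Call $F$ *regular* if each $F_i$ is $C^2$ on $[1,2]$, with $F_i(1)=0$ and $F_i'>0$ on $[1,2]$. Regular tuples are dense in $\mathcal F$.

Let $\xi_{ij}$, for $1\le i\le m$ and $j\ge1$, be independent and uniform on $(1,2)$. For $t\in[1,2)$, let $\lceil t\rceil_i$ be the smallest element of $\{\xi_{i1},\dots,\xi_{iN},2\}$ strictly greater than $t$. Define $F^N\in\mathcal F$ by
$$F_i^N(t)=\begin{cases}0,&t<1,\\F_i(\lceil t\rceil_i),&1\le t<2,\\1,&t\ge2.\end{cases}$$
If $F$ is regular, then $F^N\to F$ almost surely.

**Proposition 8.** There is a nonempty open set $\mathcal O\subset\mathcal F$ with the following property. For every regular $F\in\mathcal O$ and every $\beta\in I$, there is an integer $L\ge1$ such that, for all $N\ge L$,
$$\mathsf P\big(\beta\text{ is }(LN^{-m},\,L^{-1}N^{-2m/d})\text{-unstable for }F^N\big)\ge\tfrac18.$$

*Proof.* Put $\tau=1/(100m)$. The tuple given by $F_i(t)=(t-1)^2$ on $[1,2]$ is Lipschitz. It therefore has an open neighbourhood $\mathcal O$ in which
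$$\big|G_F(y)-|y-\mathbf1|^2\big|\le\tau\qquad(y\in[1,2]^m).$$
Fix a regular $F\in\mathcal O$ and $\beta\in I$, and write $G=G_F$. Constants below may depend on $F$ and $\beta$, but not on $N$.

**Step 1: a curved piece of the level surface.** Let $a_0=\mathbf1+w$ maximize $|y|^2$ over $\{y\in[1,2]^m:G(y)\le\beta\}$. Then $|w|^2\le\beta+\tau$. Comparison with the feasible point $\mathbf1+\sqrt{(\beta-\tau)/m}\,\mathbf1$ gives $\langle\mathbf1,w\rangle\ge\sqrt{m(\beta-\tau)}-\tau$. Together these imply
$$\big|w-\sqrt{\beta/m}\,\mathbf1\big|^2\le5\tau,$$
so $a_0\in(1,2)^m$.

Consequently $G(a_0)=\beta$ and $\nabla G(a_0)=\ell a_0$ for some $\ell>0$. The second order necessary condition at this constrained maximum is
$$\nabla^2G(a_0)[z,z]\ge\ell|z|^2\qquad(z\perp a_0).\tag{9}$$

We claim that there are $\gamma>0$ and an open ball $V\ni a_0$, with closure in $(1,2)^m$, such that
$$a\in V,\ \ y\in[1,2]^m,\ \ G(y)\le G(a)\quad\Longrightarrow\quad\langle\nabla G(a),y-a\rangle\le-\gamma|y-a|^2.\tag{10}$$
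Otherwise there are $a_k\to a_0$ and $y_k=a_k+z_k\in[1,2]^m$, with $z_k\ne0$, such that
$$G(y_k)\le G(a_k),\qquad\langle\nabla G(a_k),z_k\rangle>-|z_k|^2/k.$$
Every limit point $y$ of $(y_k)$ satisfies $|y|\le|a_0|$ and $\langle a_0,y-a_0\rangle\ge0$, and so equals $a_0$. Thus $z_k\to0$, and Taylor's formula gives
$$-|z_k|^2/k<\langle\nabla G(a_k),z_k\rangle\le-\tfrac12\nabla^2G(a_0)[z_k,z_k]+o(|z_k|^2).$$
A limit point $z$ of $z_k/|z_k|$ then satisfies $z\perp a_0$ and $\nabla^2G(a_0)[z,z]\le0$. This contradicts (9) and proves (10).

**Step 2: an isolated grid point.** Consider
$$W=\{a\in V:\beta<G(a)<\beta+\varepsilon\}.$$
Since $G(a_0)=\beta$ and $\nabla G\neq0$, the volume $\lambda(W)$ is continuous in $\varepsilon$ and is at least $c\varepsilon$ for small $\varepsilon$. For large $N$ we can therefore choose $\varepsilon\le CN^{-m}$ with $\lambda(W)=N^{-m}/4$. Put $h=\kappa N^{-2m/d}$, where $\kappa\in(0,1)$ is chosen below.

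For $j\in\{1,\dots,N\}^m$ define the grid point $X_j=(\xi_{1j_1},\dots,\xi_{mj_m})$. Let $E_j$ be the event that $X_j\in W$ and that no $j'\ne j$ satisfies either of the following:

- (A) $X_{j'}\in W$;
- (B) $|X_{j'}-X_j|\le\sqrt h$ and $|G(X_{j'})-G(X_j)|\le h$.

Condition on $X_j$. At most $2^mN^k$ indices $j'$ differ from $j$ in exactly $k$ places. For each of them, the $k$ new coordinates of $X_{j'}$ are independent and uniform. Given all but one of these coordinates, $G(X_{j'})$ has a density bounded by $C$, because the $F_i'$ are bounded below.

The expected number of indices satisfying (A) is thus at most
$$N^m\lambda(W)+CN^{m-1}\varepsilon=\tfrac14+O(1/N),$$
where the first term accounts for $k=m$. For (B), the expected number is at most
$$C\sum_{k=1}^mN^kh^{(k-1)/2}h\le C\kappa\sum_{k=1}^mN^{(k-m)/d}\le Cm\kappa.$$
Fix $\kappa$ so that the last bound is at most $1/8$. Markov's inequality gives $\mathsf P(E_j)\ge\lambda(W)/2$ for large $N$. The events $E_j$ are disjoint by (A), so their union has probability at least $1/8$.

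**Step 3: isolation implies instability.** Suppose that $E_j$ occurs and $N$ is large. Put $a=X_j$, $g=\nabla G(a)$ and $r=\kappa'h$, with $\kappa'$ a small constant. We claim that, for all $y\in\mathbb R^m$,
$$\langle g,y-a\rangle\ge-r\quad\Longrightarrow\quad G_{F^N}(y)\ge G(a).\tag{11}$$

Suppose that $y$ violates (11). Then $G_{F^N}(y)<G(a)<1$, so every $y_i<2$. Put $\tilde y_i=1$ if $y_i<1$, and $\tilde y_i=\lceil y_i\rceil_i$ otherwise. Then $\tilde y\in[1,2]^m$ and $G(\tilde y)=G_{F^N}(y)<G(a)$.

Since $\tilde y_i\ge y_i$ and $g_i>0$, we have $\langle g,\tilde y-a\rangle\ge-r$. By (10) and Taylor's formula,
$$|\tilde y-a|^2\le r/\gamma,\qquad0<G(a)-G(\tilde y)\le r+C|\tilde y-a|^2\le C'r.$$
Choose $\kappa'$ so that both $r/\gamma$ and $C'r$ are at most $h$. For large $N$, the point $\tilde y$ is then in the open cube $(1,2)^m$, so it is a grid point. It differs from $a$ and satisfies (B), contradicting $E_j$. This proves (11).

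Finally, let $g_*=\sum_ig_i$, which is bounded above independently of $N$. Take
$$v=g/g_*,\qquad s=\langle v,a\rangle-r/g_*,\qquad b=a-\zeta\mathbf1.$$
For sufficiently small $\zeta>0$ we have $G_{F^N}(b)=G(a)\in(\beta,\beta+\varepsilon)$ and $\langle v,b\rangle-s>r/(2g_*)$. Together with (11), this shows that $\beta$ is $(CN^{-m},cN^{-2m/d})$-unstable for $F^N$. $\square$

### 4.3 Proof of Theorem 3(a)

Fix a regular $F\in\mathcal O$. As $L$ increases, the set of $\beta$ for which $L$ works in Proposition 8 increases to $I$. Fix $L=L(d)$ for which this set has measure at least $1/8$. By Fubini's theorem, for each $N\ge L$ some realization of $F^N$ has a set of $(\varepsilon,h)$-unstable levels of measure at least $1/64$, where
$$\varepsilon=LN^{-m},\qquad h=L^{-1}N^{-2m/d}.$$

Put $\theta=n^{-1/2}$, and take the least $N\ge L$ with $\eta\varepsilon\le\theta/8$. Since $\eta/\theta\ge1$, we have $N^m\le C\eta/\theta$. Hence $h\ge c(\eta^2n)^{-1/d}$.

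We apply Le Cam's two-point method to
$$P=P_{F^N,\eta},\qquad P'=(1-\theta)P+\theta\delta_{e_d}.$$
For an unstable $\beta$, take $\alpha,x,u$ from Lemma 7. Then $\alpha\ge1/(8m)$, so $\eta\varepsilon/m\le\theta\alpha$ and
$$P'(H_u)=(1-\theta)P(H_u)<(1-\theta)(1+\theta)\alpha<\alpha.$$
By (7), $\operatorname{err}_\alpha(P,P')>h/(5\sqrt m)$ on a set $B$ of levels with $\lambda(B)\ge\eta/(64m)$.

The density $dP'/dP$ equals $1+\theta$ at $e_d$ and $1-\theta$ elsewhere. Thus $\chi^2(P',P)=\theta^2$, and the total variation distance between the two sample laws is at most
$$\tfrac12\sqrt{(1+\theta^2)^n-1}\le\tfrac12\sqrt{e-1}<\tfrac23.$$

Let $\mathcal E$ be the set of samples for which $\delta_H(\widehat D_\alpha,D_\alpha(P))\ge h/(10\sqrt m)$ on at least half of $B$, in measure. Define $\mathcal E'$ in the same way using $P'$. By the triangle inequality, every sample belongs to $\mathcal E\cup\mathcal E'$. Therefore
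$$P^{\otimes n}(\mathcal E)+(P')^{\otimes n}(\mathcal E')\ge\tfrac13,$$
which proves the first assertion.

The choices $\eta=1/2$ and $\eta=n^{-1/2}$ give lower bounds of orders $n^{-1/d}$ and $n^{-1/(2p)}$ for the risk in (4). Theorem 2(b) gives the matching upper bound. $\square$

### 4.4 Proof of Theorem 3(b)

For $k\ge1$, let $B_k(F)$ be the set of $\beta\in I$ that are
$$\big(k^{-1}n^{-1/2},\ k\rho_nn^{-1/d}\big)\text{-unstable for }F\text{ for some }n\ge k.$$
Put $f_k(F)=\lambda(B_k(F))$. By openness and Fatou's lemma, $f_k$ is lower semicontinuous. A real-valued lower semicontinuous function on a complete metric space is continuous at every point of a dense $G_\delta$ set. By Baire's theorem, there is therefore $F^*\in\mathcal O$ at which all the $f_k$ are continuous.

We show that $f_k(F^*)=\lambda(I)$ for every $k$. Fix $k$ and a regular $F\in\mathcal O$.

If $\beta\in B_k(F)$, openness gives $\mathsf P(\beta\in B_k(F^N))\to1$. For any other $\beta\in I$, take $L$ from Proposition 8 and put $n=\lfloor(N^m/(kL))^2\rfloor$. For large $N$, since $\rho_n\to0$,
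$$n\ge k,\qquad LN^{-m}\le k^{-1}n^{-1/2},\qquad L^{-1}N^{-2m/d}\ge k\rho_nn^{-1/d}.$$
So $\liminf_N\mathsf P(\beta\in B_k(F^N))\ge1/8$. Fubini's theorem and Fatou's lemma now give
$$\liminf_{N\to\infty}\mathsf Ef_k(F^N)\ge\tfrac78f_k(F)+\tfrac18\lambda(I).\tag{12}$$

Given $\tau>0$, choose the regular tuple $F$ in an open neighbourhood of $F^*$, contained in $\mathcal O$, on which $|f_k-f_k(F^*)|<\tau$. Since $F^N\to F$ almost surely and $f_k$ is bounded, (12) yields
$$f_k(F^*)+\tau\ge\tfrac78\big(f_k(F^*)-\tau\big)+\tfrac18\lambda(I).$$
Letting $\tau\to0$ proves $f_k(F^*)=\lambda(I)$.

Take $P=P_{F^*,1/2}$. Almost every $\beta\in I$ lies in every $B_k(F^*)$. For such $\beta$, put $\alpha=\beta/(2m)$. Lemma 7 gives $n_k\ge k$, $x_k\in D_\alpha(P)$ and $u_k\in S$ with
$$\alpha<P(H_{u_k})<\alpha+\frac1{k\sqrt{n_k}},\qquad\langle x_k,u_k\rangle>\frac{k\rho_{n_k}n_k^{-1/d}}{5\sqrt m}.$$
By the central limit theorem, $\mathsf P(P_{n_k}(H_{u_k})<\alpha)\to1/2$. Observation (7) completes the proof. $\square$

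## 5. Proof of Corollary 4

Let $P$ be the image of $\nu$ under the inverse gnomonic projection $\iota$. The preimages of hemispheres under $\iota$ are exactly the closed halfspaces, the whole space and the empty set. Hence $D(\iota(z);P)$ is the Tukey depth of $z$. The depth vanishes on the closed lower hemisphere, which has mass zero. Therefore
$$D_\alpha(P)=\iota(T_\alpha(\nu))\qquad(\alpha>0),$$
and the same holds for the empirical measures.

Fix $\alpha$ strictly between $0$ and the maximal depth. By (1), with probability tending to one, $T_\alpha(\nu_n)$ is nonempty and lies in the compact set $T_{\alpha/2}(\nu)$. The map $\iota$ is bi-Lipschitz on bounded sets, so the first assertion follows from Theorem 2(a).

Each $P_{F,1/2}$ is the image under $\iota$ of a distribution on the unit ball. So is the alternative $P'$ of Section 4.3 when $\eta=1/2$. Theorem 3(b) thus excludes every rate of smaller order. Theorem 2(b) with $p=1$ and the construction of Section 4.3 with $\eta=1/2$ give the minimax statement. $\square$
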